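\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\1{{\bf 1}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Y{{\mathcal Y}}
\def\M{{\mathcal M}}
\def\R{{\mathcal R}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\wt{{\rm wt}\,}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainthm}{Theorem}

\begin{document}
\begin{frontmatter}
\title{Twisted Fusion Products and the $C_2$-Algebra of a Vertex Operator Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $V$ be a vertex operator algebra of CFT type with an automorphism $g$ of finite order. Suppose that $V$ is a quotient of the fusion product of a $C_1$-cofinite $g$-twisted module and a $C_1$-cofinite $g^{-1}$-twisted module. We prove that the ideal of $V/C_2(V)$ generated by the vectors $gv-v$ is nilpotent and finitely generated. No finite generation of $V$ is assumed. It follows that $g$ acts trivially on the associated variety of $V$. As applications, we characterize $C_2$-cofiniteness by permutation-twisted modules, and we show that a simple affine vertex operator algebra has a nonzero $C_1$-cofinite module twisted by some $g\neq1$ only at positive integral level.
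\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

For untwisted modules, $C_1$-cofiniteness has carried the theory of fusion products far beyond $C_2$-cofinite vertex operator algebras (VOAs). Following Nahm \cite{N94}, Miyamoto \cite{M14} showed that fusion products preserve this condition. Huang \cite{H25} then obtained a braided monoidal structure on the $C_1$-cofinite modules of an arbitrary VOA.

One would like the same freedom in orbifold theory, where the goal is a $G$-crossed tensor category of twisted modules. For $C_2$-cofinite VOAs there has been much recent progress on rigidity \cite{Mc26} and on fixed-point subalgebras \cite{R26}; see also \cite{X26} for crossed braided structures. For general VOAs, Yang and Zhu \cite{YZ25} constructed the fusion product of $C_1$-cofinite twisted modules for commuting automorphisms and proved that it is $C_1$-cofinite. It is then natural to ask for which VOAs and automorphisms these modules can form a crossed category with duals.

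We show that the twisted situation differs sharply from the untwisted one. A single $C_1$-cofinite twisted module with a $C_1$-cofinite dual forces $V$ to be $C_2$-cofinite in all the directions that the automorphism moves. Thus, whereas \cite{YZ25} deduces the finiteness of a third module from that of two given modules, we deduce finiteness of the algebra itself.

Our method starts from the reduction formulas and differential equations of \cite{H05,M14,YZ25}. The closest earlier argument is Miyamoto's observation \cite{M14} that, for untwisted modules, $C_2$-cofiniteness passes to fusion products. We let the correlation functions take values in the $C_2$-algebra of $V$, which need not be noetherian, and study the graded module that they generate.

Here are the statements. Let $V$ be a VOA of CFT type and let $g$ be an automorphism of finite order. Write $R=V/C_2(V)$, let $R_+$ be its ideal of positive degree, and let $X_V=\operatorname{Specm}R$. Set
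\[
J_g=\big(\,ga-a \ \big|\ a\in R\,\big)\subset R .
\]
A \textbf{cofinite pair for $g$} consists of a $C_1$-cofinite $g$-twisted module $W^1$ and a $C_1$-cofinite $g^{-1}$-twisted module $W^2$ admitting a surjective twisted logarithmic intertwining operator of type $\binom{V}{W^1\ W^2}$. If $V$ is self-dual, then a nonzero $g$-twisted module $W$ and its contragredient $W'$ form such a pair as soon as both are $C_1$-cofinite.

\begin{mainthm}\label{A}
Let $(W^1,W^2)$ be a cofinite pair for $g$, and put
\[
D=\dim\big(W^1/C_1(W^1)\big)\,\dim\big(W^2/C_1(W^2)\big).
\]
Then $J_g$ is a finitely generated ideal and $J_g^{\,D}=0$.
\end{mainthm}

Consequently the finiteness properties of $V$ can be read off from $R/J_g$, the coordinate ring of the fixed-point scheme of $g$.

\begin{mainthm}\label{B}
Suppose that $g$ has a cofinite pair. Then:
\begin{enumerate}[(1)]
\item $g$ acts trivially on $X_V$, and $g=1$ if $R$ is reduced;
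\item $V$ is strongly finitely generated if and only if $R/J_g$ is a finitely generated algebra;
\item $V$ is $C_2$-cofinite if and only if $\dim R/J_g<\infty$.
\end{enumerate}
\end{mainthm}

For two basic families of orbifolds this gives a complete answer.

\begin{mainthm}\label{C}
\begin{enumerate}[(1)]
\item Let $U$ be a simple self-dual VOA of CFT type and let $1\neq\sigma\in S_\ell$. Then $U$ is $C_2$-cofinite if and only if $U^{\otimes\ell}$ has a nonzero $\sigma$-twisted module $W$ such that $W$ and $W'$ are $C_1$-cofinite.
\item Let $\g$ be a simple Lie algebra, let $k\in\C\setminus\{0,-h^\vee\}$, and let $g\neq1$ be an automorphism of $L_k(\g)$ of finite order. Then $L_k(\g)$ has a nonzero $C_1$-cofinite $g$-twisted module if and only if $k$ is a positive integer.
\end{enumerate}
\end{mainthm}

These results fall short of the main open problem in this circle of ideas, the conjecture that every rational VOA is $C_2$-cofinite. It is known for simple VOAs of CFT type that are strongly finitely generated \cite{DGRZ26} or unitary \cite{DRXZ26}. In the self-dual case, Theorem \ref{C}(1) turns what remains into a question about one twisted sector of $U\otimes U$, but we do not answer that question. We also do not remove the cofiniteness assumption on the second module, except in Theorem \ref{C}(2).

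Section \ref{sec2} contains two elementary lemmas. Section \ref{sec3} fixes conventions for twisted modules and intertwining operators. Theorem \ref{A} is proved in Section \ref{sec4}, and Theorems \ref{B} and \ref{C} in Section \ref{sec5}.

\section{Basic Facts from Algebra and Analysis}\label{sec2}

The first lemma is a form of the determinant trick.

\begin{lemma}\label{det}
Let $A$ be a commutative ring and $M$ an $A$-module generated by $D$ elements. Let $t,a_1,\dots,a_D\in A$ satisfy $a_iM\subset tM$ for all $i$. Then $(a_1\cdots a_D+tb)M=0$ for some $b\in A$.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_D$ be generators and write $a_im_i=t\sum_jc_{ij}m_j$. Multiplication by the adjugate matrix shows that $\det(a_i\delta_{ij}-tc_{ij})$ annihilates $M$. This determinant is congruent to $a_1\cdots a_D$ modulo $t$.
\end{proof}

Let $\mathcal E$ be the ring of finite linear combinations of the symbols $x^s(\log x)^k$, where $s\in\C$ and $k\in\N$.

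\begin{lemma}\label{ode}
The ring $\mathcal E$ is an integral domain. For a $D\times D$ matrix $B$ over $\mathcal E$, the solutions of $\frac{d}{dx}Y=BY$ in $\mathcal E^D$ form a complex vector space of dimension at most $D$.
\end{lemma}

\begin{proof}
Fix a branch of the logarithm on $\C\setminus[0,\infty)$. The functions $z^s(\log z)^k$ are linearly independent \cite[Lemma 2.2]{YZ25}. Hence $\mathcal E$ embeds as a differential ring into the ring of holomorphic functions on this simply connected domain, where both assertions are classical.
\end{proof}

\section{Preliminaries}\label{sec3}

Throughout, $V=\bigoplus_{n\ge0}V_{(n)}$ is a VOA with $V_{(0)}=\C\1$, and $g$ is an automorphism of order $T<\infty$. Our conventions for twisted modules and intertwining operators are those of \cite[Section 3]{YZ25}, and ``twisted module'' means generalized twisted module.

\subsection{Twisted modules and the $C_2$-algebra}

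For $0\le r<T$, let $V^r$ be the eigenspace of $g$ with eigenvalue $e^{-2\pi\mathrm{i}r/T}$. For $v\in V^r$ put
\[
\alpha=\frac rT,\qquad
\beta=\begin{cases}0,& r=0,\\ 1-\alpha,& r\ne0.\end{cases}
\]
The modes $v_n$ are indexed by $n\in-\alpha+\Z$ on a $g$-twisted module and by $n\in-\beta+\Z$ on a $g^{-1}$-twisted module.

\begin{definition}
For a $g$-twisted module $W$, let $C_1(W)$ be the span of the vectors $v_{-1-\alpha}w$, where $w\in W$ and $v\in V^r$ is homogeneous of positive weight, $0\le r<T$. For a $g^{-1}$-twisted module one uses $v_{-1-\beta}w$. We call $W$ \textbf{$C_1$-cofinite} if $\dim W/C_1(W)<\infty$.
\end{definition}

A $C_1$-cofinite twisted module is finitely generated and grading restricted, and its weights lie in a finite union of sets $\lambda+\frac1T\N$ \cite[Section 3.1]{YZ25}.

Let $C_2(V)$ be the span of the vectors $u_{-2}v$ for $u,v\in V$. It contains $u_nv$ for all $n\le-2$. The quotient $R=V/C_2(V)$ is a commutative graded algebra with product $\bar u\bar v=\overline{u_{-1}v}$ \cite{Z96}. We have $R_0=\C$ and $\dim R_n<\infty$. A set of homogeneous vectors strongly generates $V$ exactly when its image generates $R$ \cite{L05}. The ideal $J_g$ is generated by the images of $V^1,\dots,V^{T-1}$.

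The next lemma will supply the converse implications in Theorem \ref{C}.

\begin{lemma}\label{lisse}
Suppose that $V$ is simple and $C_2$-cofinite. Then there is a nonzero $g$-twisted module $W$ such that $W$ and $W'$ are $C_1$-cofinite.
\end{lemma}

\begin{proof}
By \cite{DLM00}, $V$ has an irreducible ordinary $g$-twisted module $W$. Its contragredient is an irreducible $g^{-1}$-twisted module. By \cite[Lemma 3.3]{Y04}, a twisted module generated by a vector $w$ is spanned by the vectors
\[
v^1_{n_1}\cdots v^s_{n_s}w,\qquad n_1<\cdots<n_s<K,
\]
where $K$ is fixed and the $v^i$ belong to a fixed finite set of homogeneous eigenvectors of positive weight. Such a vector lies in $C_1$ if $n_1\le-1$, and only finitely many others remain. This applies to both $W$ and $W'$.
\end{proof}

\subsection{Twisted intertwining operators and cofinite pairs}

Let $W^1$ be $g$-twisted, let $W^2$ be $g^{-1}$-twisted, and let $\Y$ be a twisted logarithmic intertwining operator of type $\binom{V}{W^1\ W^2}$. We use three properties of $\Y$ from \cite[Section 3.2]{YZ25}.
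\begin{enumerate}[(1)]
\item For $v\in V^r$, $n\in-\alpha+\Z$ and $m\in-\beta+\Z$,
\begin{equation}\label{jacobi}
\begin{aligned}
&\sum_{i\ge0}(-1)^i\binom ni x^i\,v_{n+m-i}\Y(w^1,x)w^2\\
&\quad=\sum_{i\ge0}\binom mi x^{m-i}\,\Y(v_{n+i}w^1,x)w^2\\
&\qquad+\sum_{i\ge0}\binom ni e^{\pi\mathrm{i}(n-i)}x^{n-i}\,\Y(w^1,x)v_{m+i}w^2 .
\end{aligned}
\end{equation}
\item $\Y(L(-1)w^1,x)=\frac{d}{dx}\Y(w^1,x)$.
\item For homogeneous $w^1$ and $w^2$, the coefficient of $x^s(\log x)^k$ in $\Y(w^1,x)w^2$ has weight $\wt w^1+\wt w^2+s$.
\end{enumerate}
The coefficients of $\Y$ span a submodule of $V$. Hence $\Y$ is surjective exactly when this span contains $\1$.

\begin{remark}\label{dual}
Suppose that $V$ has a nondegenerate invariant form $(\cdot,\cdot)$, and let $W\ne0$ be a grading restricted $g$-twisted module. Applying skew-symmetry and then the adjoint construction to $Y_W$ (see \cite{X95,H18}) gives an intertwining operator of type $\binom{V}{W\ W'}$. With the appropriate branches, it is determined by
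\[
\big(\Y(w,x)w',v\big)=\big\langle w',\,e^{x^{-1}L(-1)}Y_W(v,-x^{-1})\,e^{xL(1)}(-x^{-2})^{L(0)}w\big\rangle .
\]
Taking $v=\1$ shows that it is surjective. Thus $(W,W')$ is a cofinite pair whenever both modules are $C_1$-cofinite.
\end{remark}

\section{Nilpotence and Finite Generation of $J_g$}\label{sec4}

In this section $(W^1,W^2)$ is a cofinite pair for $g$ with surjective intertwining operator $\Y$. Let
\[
\Phi(w^1,w^2)\in R[\log x]\{x\}
\]
be the series obtained by reducing the coefficients of $\Y(w^1,x)w^2$ modulo $C_2(V)$. Put
\[
t=x^{-1/T},\qquad \R=R[t],\qquad \M=\sum_{w^1,w^2}\R\,\Phi(w^1,w^2).
\]

For $a\in R_n$, we give the monomial $a\,x^s(\log x)^k$ the \textbf{degree} $n-s$. Then $t$ has degree $1/T$, and $\R$ is a $\frac1T\N$-graded algebra with $\R_0=\C$. Write $\R_+$ for its ideal of positive degree. If $w^1$ and $w^2$ are homogeneous, then by property (3) all terms of $\Phi(w^1,w^2)$ have degree $\wt w^1+\wt w^2$. So $\M$ is a graded $\R$-module, with degrees in a finite union of sets $\lambda+\frac1T\N$.

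For $k=1,2$, choose a homogeneous basis of a graded complement of $C_1(W^k)$ in $W^k$. Let $\Phi_1,\dots,\Phi_D$ be the values of $\Phi$ on the pairs of basis vectors. Let $\lambda_j$ be the sum of the weights of the $j$-th pair, so that $\Phi_j$ has degree $\lambda_j$.

\begin{lemma}\label{key}
\begin{enumerate}[(1)]
\item The $\R$-module $\M$ is generated by $\Phi_1,\dots,\Phi_D$.
\item $J_g\M\subset t\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in V^r$ be homogeneous of positive weight. Reduce \eqref{jacobi} modulo $C_2(V)$, assuming $n+m\le-1$. On the left-hand side only the mode $v_{-1}$ can survive, so
\begin{equation}\label{ward}
\begin{aligned}
\delta_{n+m,-1}\,\bar v\,\Phi(w^1,w^2)
&=\sum_{i\ge0}\binom mi x^{m-i}\,\Phi(v_{n+i}w^1,w^2)\\
&\quad+\sum_{i\ge0}\binom ni e^{\pi\mathrm{i}(n-i)}x^{n-i}\,\Phi(w^1,v_{m+i}w^2).
\end{aligned}
\end{equation}
Both sums are finite. Note that $x^s\M\subset t\M$ for every negative $s\in\frac1T\Z$.

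\medskip
\noindent{\bf Case 1:} $r=0$. The choices $(n,m)=(-1,0)$ and $(n,m)=(0,-1)$ give
\[
\Phi(v_{-1}w^1,w^2)\equiv\bar v\,\Phi(w^1,w^2)\equiv\Phi(w^1,v_{-1}w^2)\pmod{t\M}.
\]

\medskip
\noindent{\bf Case 2:} $r\ne0$. Now $\alpha,\beta>0$ and $\alpha+\beta=1$. Take $(n,m)=(-1-\alpha,-\beta)$ and multiply \eqref{ward} by $x^\beta$. The left-hand side is zero. The powers of $x$ are $x^{-i}$ in the first sum and $x^{-2\alpha-i}$ in the second. Therefore
\[
\Phi(v_{-1-\alpha}w^1,w^2)\in t\M .
\]
Next take $(n,m)=(-\alpha,-1-\beta)$ and multiply by $x^\alpha$. The powers are now $x^{-2\beta-i}$ and $x^{-i}$, and so
\[
\Phi(w^1,v_{-1-\beta}w^2)\in t\M .
\]

The two cases show that $\Phi(w^1,w^2)\in\R_+\M$ whenever $w^1\in C_1(W^1)$ or $w^2\in C_1(W^2)$. Hence $\M=\sum_j\C\Phi_j+\R_+\M$, and (1) follows by induction on the degree.

For (2), let $r\neq0$ and take $(n,m)=(-\alpha,-\beta)$. Then $n+m=-1$, so the left-hand side of \eqref{ward} is $\bar v\,\Phi(w^1,w^2)$. Every power of $x$ displayed on the right is negative. Thus $\bar v\M\subset t\M$.
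\end{proof}

Let $\varepsilon\colon R\to\C$ be the projection onto $R_0$, applied to series coefficientwise. It maps $\M$ into $\mathcal E$ and satisfies $\varepsilon(f\Psi)=\varepsilon(f)\varepsilon(\Psi)$ for $f\in\R$ and $\Psi\in\M$. Since $\Y$ is surjective, $\varepsilon(\M)\ne0$. By Lemma \ref{key}(1), the set
\[
S=\{\,j\mid\varepsilon(\Phi_j)\ne0\,\}
\]
is therefore nonempty.

\begin{theorem}\label{nil}
$J_g^{\,D}=0$.
\end{theorem}

\begin{proof}
We first check that $\M$ is a faithful $\R$-module. Let $0\ne f\in\R$, and write $f=\sum_{e\ge e_0}f_e$ with $f_e\in R_e[t]$ and $f_{e_0}\neq0$. For $j\in S$, the part of $f\Phi_j$ with coefficients in $R_{e_0}$ is $f_{e_0}\varepsilon(\Phi_j)$. This element of $R_{e_0}\otimes\mathcal E$ is nonzero, because $\mathcal E$ is a domain. So $f\M\neq0$.

Now let $a_1,\dots,a_D\in J_g$. By Lemmas \ref{key} and \ref{det}, some element $a_1\cdots a_D+tb$ with $b\in\R$ annihilates $\M$. It is therefore zero in $R[t]$, and so is its constant term $a_1\cdots a_D$.
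\end{proof}

If $R$ is noetherian, this already proves Theorem \ref{A}. In general we must bound the degrees of the generators of $J_g$, and for this we use the differential equation.

\begin{theorem}\label{fg}
There is an integer $N$ such that $J_g\cap R_n\subset R_+^2$ for all $n>N$. Moreover, $J_g$ is generated by its elements of degree at most $N$.
\end{theorem}

\begin{proof}
For $n\ge1$, let $\Theta_n$ be the space of linear functionals on $R$ that vanish on $R_+^2$ and on every $R_e$ with $e\ne n$. Each $\theta\in\Theta_n$ satisfies $\theta(ab)=\theta(a)\varepsilon(b)+\varepsilon(a)\theta(b)$. Applying it coefficientwise, we obtain
\begin{equation}\label{leibniz}
\theta(f\Psi)=\theta(f)\,\varepsilon(\Psi)+\varepsilon(f)\,\theta(\Psi)\qquad(f\in\R,\ \Psi\in\M).
\end{equation}

\medskip
\noindent{\bf Step 1:} for large $n$, every $\theta\in\Theta_n$ annihilates $\Phi_1,\dots,\Phi_D$.

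By property (2) and Lemma \ref{key}(1), there is a matrix $A=(A_{ij})$ over $\R$ with
\[
\frac{d}{dx}\Phi_i=\sum_jA_{ij}\Phi_j .
\]
Choose $N_0\geq0$ such that all entries of $A$ lie in $\bigoplus_{e\le N_0}R_e[t]$. If $n>N_0$ and $\theta\in\Theta_n$, then $\theta(A_{ij})=0$. By \eqref{leibniz}, the vector $Y_\theta=(\theta(\Phi_j))_j\in\mathcal E^D$ satisfies
\[
\frac{d}{dx}Y_\theta=\varepsilon(A)\,Y_\theta .
\]
This equation depends on neither $n$ nor $\theta$.

The $j$-th entry of $Y_\theta$ lies in $x^{n-\lambda_j}\C[\log x]$. Hence nonzero vectors $Y_\theta$ belonging to distinct values of $n$ are linearly independent. By Lemma \ref{ode}, at most $D$ integers $n>N_0$ admit a $\theta\in\Theta_n$ with $Y_\theta\ne0$. Let $N\ge N_0$ be an upper bound for these integers.

\medskip
\noindent{\bf Step 2:} for $n>N$, every $\theta\in\Theta_n$ annihilates $J_g\cap R_n$.

Choose $j_0\in S$ such that $\operatorname{Re}\lambda_{j_0}$ is minimal, and let $a\in J_g\cap R_n$. By Lemma \ref{key},
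\[
a\,\Phi_{j_0}=t\sum_jc_j\Phi_j ,
\]
where each $c_j\in\R$ is zero or homogeneous of degree $n+\lambda_{j_0}-\lambda_j-1/T$. Apply $\theta$. By \eqref{leibniz} and Step 1,
\[
\theta(a)\,\varepsilon(\Phi_{j_0})=t\sum_{j\in S}\theta(c_j)\,\varepsilon(\Phi_j).
\]
For $j\in S$, a nonzero $c_j$ has degree strictly less than $n$, by the choice of $j_0$. Since $t$ has positive degree, $c_j$ has no coefficient in $R_n$, and so $\theta(c_j)=0$. As $\varepsilon(\Phi_{j_0})\ne0$, we get $\theta(a)=0$. This holds for all $\theta\in\Theta_n$, so $a\in R_+^2$.

\medskip
\noindent{\bf Step 3:} generation.

Let $n>N$, and let $a\in R_n$ be an eigenvector of $g$ with eigenvalue $\zeta\ne1$. By Step 2, $a\in R_+^2$. Projecting onto the $\zeta$-eigenspace, we can write $a$ as a sum of products $bc$ of homogeneous eigenvectors of positive degree whose eigenvalues multiply to $\zeta$. In each product at least one factor has eigenvalue different from $1$, and this factor has degree less than $n$. By induction, $a$ lies in the ideal generated by $J_g\cap\bigoplus_{e\le N}R_e$.
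\end{proof}

Since each $R_e$ is finite-dimensional, Theorems \ref{nil} and \ref{fg} together prove Theorem \ref{A}.

\section{Applications to $C_2$-Cofiniteness}\label{sec5}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{B}]
(1) By Theorem \ref{A}, $ga-a$ is nilpotent for every $a\in R$. Hence $g$ fixes every point of $X_V$. If $R$ is reduced, then $g$ acts trivially on $R$, so $V^0$ maps onto $R$. Then $V^0$ strongly generates $V$, and $g=1$.

(2) Generators of the ideal $J_g$, together with lifts of generators of the graded algebra $R/J_g$, span $R_+/R_+^2$. So $R$ is finitely generated if $R/J_g$ is. The converse is clear.

(3) The filtration $R\supset J_g\supset\cdots\supset J_g^{\,D}=0$ has quotients that are finitely generated $R/J_g$-modules. So $R$ is finite-dimensional if $R/J_g$ is. Again the converse is clear.
\end{proof}

Combining Theorem \ref{A} with Remark \ref{dual} gives the restriction on crossed categories announced in the introduction.

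\begin{corollary}
Let $V$ be self-dual and let $G$ be a finite group of automorphisms. Suppose that some category of $C_1$-cofinite twisted modules is closed under contragredients and contains a nonzero $g$-twisted module for every $g\in G$. Then $\sum_{g\in G}J_g$ is a finitely generated nilpotent ideal. In particular, $G$ acts trivially on $X_V$. If $V$ is freely generated, then $G=\{1\}$.
\end{corollary}

The last assertion holds because $R$ is then a polynomial ring, possibly in infinitely many variables.

\begin{remark}
A cofinite pair imposes no condition on the directions fixed by $g$. Let $L$ be a simple, self-dual, $C_2$-cofinite VOA of CFT type with an automorphism $h$ of finite order, and let $W$ be an $h$-twisted $L$-module as in Lemma \ref{lisse}. For any VOA $U$ of CFT type, $(U\otimes W,\,U\otimes W')$ is a cofinite pair for the automorphism $1\otimes h$ of $U\otimes L$.
\end{remark}

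\subsection{Two special cases}

\begin{proof}[Proof of Theorem \ref{C}(1)]
The VOA $V=U^{\otimes\ell}$ is simple, self-dual and of CFT type. Its $C_2$-algebra is $R=R_U^{\otimes\ell}$, where $R_U=U/C_2(U)$. If $U$ is $C_2$-cofinite, then so is $V$, and Lemma \ref{lisse} provides $W$.

Conversely, suppose that $W$ exists. By Remark \ref{dual} and Theorem \ref{A}, the ideal $J_\sigma$ is finitely generated and nilpotent. Choose $i$ with $\sigma(i)\ne i$. Let $\pi\colon R\to R_U$ be the surjective graded homomorphism that is the identity on the $i$-th factor and $\varepsilon$ on the others. For $a\in(R_U)_+$, let $a^{(i)}$ denote $a$ placed in the $i$-th factor. Then
\[
\pi\big(a^{(i)}-\sigma a^{(i)}\big)=a .
\]
Thus $\pi(J_\sigma)=(R_U)_+$. So $(R_U)_+$ is a finitely generated nilpotent ideal of codimension one, and $\dim R_U<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
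The VOA $V=L_k(\g)$ is simple, self-dual and of CFT type. It is strongly generated by $V_{(1)}=\g$, and its automorphism group is $\operatorname{Aut}(\g)$. It is $C_2$-cofinite exactly when $k$ is a positive integer \cite{Z96,DM06}. In that case Lemma \ref{lisse} applies.

Conversely, let $W\ne0$ be a $C_1$-cofinite $g$-twisted module. It is finitely generated, so it has an irreducible quotient, which is again $C_1$-cofinite. We may therefore assume that $W$ is irreducible. We claim that $W'$ is $C_1$-cofinite.

After conjugation, $g=\mu\exp(\operatorname{ad}h)$, where $\mu$ is a diagram automorphism and $h\in\h^\mu$. Moreover, $\h^\mu$ is a Cartan subalgebra of the reductive Lie algebra $\g^g$ \cite[Chapter 8]{K90}. If $\mu^2=1$, let $\tau$ be the Chevalley involution. If $\mu$ has order three, let $\tau$ be the product of the Chevalley involution with a diagram automorphism of order two. In both cases,
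\[
\tau|_{\h^\mu}=-1,\qquad \tau^{-1}g\tau=g^{-1}.
\]
Let $W^\tau$ be the space $W$ with vertex operators $Y_W(\tau v,x)$. It is an irreducible $g^{-1}$-twisted module with $C_1(W^\tau)=C_1(W)$.

The lowest weight spaces of $W^\tau$ and $W'$ are finite-dimensional irreducible $\g^g$-modules. For each of them, the $\h^\mu$-weights are the negatives of those of the lowest weight space of $W$. They are therefore isomorphic. An irreducible twisted $V$-module is determined by the $\g^g$-module formed by its lowest weight space, since it is the irreducible quotient of the module induced from that space to the twisted affine Lie algebra. Hence $W'\cong W^\tau$, which proves the claim.

By Remark \ref{dual} and Theorem \ref{A}, the ideal $J_g$ is nilpotent. Consider the subspace
\[
\mathfrak n=\{\,u\in\g\mid \bar u\text{ is nilpotent in }R\,\}.
\]
It contains $(g-1)\g\ne0$ and is stable under $\operatorname{Aut}(\g)$. Since $\g$ is simple, $\mathfrak n=\g$. So $R$ is generated by finitely many nilpotent elements. Thus $V$ is $C_2$-cofinite, and $k$ is a positive integer.
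\end{proof}

\end{document}
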